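# About the renewal of the air film under a bouncing droplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A droplet bouncing on a vibrated bath lives as long as the air film beneath it holds. Experiments indicate that this film does not thin from one bounce to the next, and that its thickness controls the lifetime. We prove that the film is renewed, and bound its thickness from both sides, in the spatially resolved Reynolds–Young–Laplace model at small gas capillary number Ca. For a droplet of radius $R$ that takes off in every cycle, the arithmetic and harmonic means of the thickness over the contact disc are both of order $R\,\mathrm{Ca}^{2/3}$. The bounds are uniform in the number of bounces and hold for as long as the film is intact. The trajectory need not be periodic, and no form is assumed for the film profile. We deduce a minimum speed for survival and, when rupture is random, two-sided exponential bounds on the survival probability.

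## I. Introduction

A droplet placed on a bath of the same liquid rests on a film of air and coalesces once that film has drained. Couder *et al.* [1] showed that vertical vibration can postpone coalescence for days by making the droplet bounce.

Terwagne, Vandewalle and Dorbolo [2] then found that bouncing does not guarantee survival. Their lifetimes were finite and broadly distributed, and short lives went with thin films. Yet the interference fringes were the same at the beginning and at the end of a life. They inferred that the film does not drain progressively, and suggested that it breaks at random, at a rate set by its thickness. They obtained no law for that thickness.

Later theories either reduce the film to one thickness [3] or replace it by a contact force [4,5]. The resolved film has been simulated, for repeated bounces [6] and for the transition to merging in a single impact [7]. Single rebounds have been treated asymptotically, for droplets [8] and for elastic spheres [9]. Molefe *et al.* [10] observed bouncing for minutes on a vibrated solid, and their simulations suggest that it might last indefinitely. To our knowledge, no bound on the resolved film has been proved for an unlimited number of bounces.

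The aim of this work is to prove such bounds, with matching exponents from above and below. The exponent $2/3$ is that of Landau and Levich [11] and Bretherton [12] for a steadily moving meniscus. What is new is its proof for an unsteady film that passes through landing, reversal and take-off, with constants that do not deteriorate in time. We use the entropy $\int 1/h$ of Bernis and Friedman [13]. The idea of extracting a scaling law from energy and dissipation inequalities comes from the work of Giacomelli and Otto on droplet spreading [14]; see also [15].

After the model (Sect. II), we state the results on thickness and lifetime (Sect. III). They are proved by studying the shape of the film at one instant (Sect. IV) and then following it along the trajectory (Sect. V).

## II. Model setup

We use the standard axisymmetric drainage model with immobile interfaces [16,17]:

$$
\partial_t h=\frac{1}{12\eta_a r}\,\partial_r\big(rh^3\partial_r p\big),\qquad p=\gamma\Big(\frac2R-\nabla^2h\Big). \tag{1}
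$$

Here $h$ is the film thickness, $p$ its excess pressure and $\eta_a$ the viscosity of air. For a liquid of surface tension $\sigma$, one has $\gamma=\sigma/2$ on a bath and $\gamma=\sigma$ on a solid. At a matching radius $L$ of order $R$ we impose $p=0$ and $h=Z(t)+L^2/2R$. The trajectory $Z(t)$ is the height that the bottom of the undeformed droplet would have above the undeformed bath.

We set $s=r^2/L^2$, and measure $h$ and $Z$ in units of $d=L^2/2R$ and time in units of $3\eta_aR^2/(\gamma d)$. A prime denotes $\partial_s$, a dot denotes $\partial_t$, and integrals without limits run over $0<s<1$. With $y=s(1-h')$, the pressure is $(2\gamma/R)y'$ and the model reads

$$
\dot h=(sh^3y'')',\qquad h'=1-\frac ys,\qquad y(0)=0,\quad y'(1)=0,\quad h(1)=H:=1+Z. \tag{2}
$$

The force on the droplet is $(2\pi\gamma L^2/R)\,b$, where $b=y(1)$. If $V$ bounds the speed of the droplet relative to the bath, then $|\dot Z|\le\varepsilon$, with

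$$
\varepsilon=12\,(R/L)^4\,\mathrm{Ca},\qquad \mathrm{Ca}=\eta_aV/\gamma .
$$

For the droplets of [2], taking $L=R=0.75$ mm and $V=0.1$ m/s gives $\varepsilon\approx2\times10^{-3}$ and $d\,\varepsilon^{2/3}\approx6\ \mu$m. We call $\tau=\varepsilon t$ the slow time.

The reference state is the static shape without air. Put

$$
G(v,s)=s-v-v\ln(s/v)\ge0 .
$$

In a *flight* ($Z\ge0$) this shape is $h_*=Z+s$, and we set $b_*=0$. In a *contact* ($-1<Z<0$), define $b_*\in(0,1)$ by

$$
Z=b_*\ln b_*-b_* . \tag{3}
$$

Then $h_*=0$ on the contact disc $s<b_*$, and $h_*=G(b_*,s)$ outside it. In both cases $y_*=\min(s,b_*)$. Equation (3) is the known logarithmic spring [4,5].

Fix $\kappa\in(0,1)$. A trajectory is *admissible* if flights and contacts alternate and the following hold.

* At all times $|dZ/d\tau|\le1$ and $-1+\kappa\le Z\le1/\kappa$.
* Each flight lasts at most $1/\kappa$ in slow time, and each contact satisfies $\int b_*^{-1/2}d\tau\le1/\kappa$.
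* Each complete flight spends a slow time at least $\kappa$ above $Z=\kappa$. Each complete contact spends at least as long below $Z=-\kappa$.

Since $b_*^{-1/2}\le C|Z|^{-3/4}$, the integral is finite when landing and take-off occur at nonzero speed. Period-doubled and irregular motions are allowed. Below, $c$ and $C$ are positive constants that depend only on $\kappa$. In particular $b_*\le b_m$ for some $b_m(\kappa)<1$.

## III. Film thickness and lifetime

**Theorem.** *There is $\varepsilon_0(\kappa)>0$ with the following property. Let $\varepsilon\le\varepsilon_0$ and let $Z$ be admissible. Let $h$ be a smooth positive solution of (2) for $0<t<T\le\infty$, starting from the undeformed shape $h=Z+s$ with $Z(0)\ge\kappa$. Then, up to time $T$:*

*(i) At all times $\int ds/h\le C\varepsilon^{-2/3}$. In every contact $\int_0^{b_*}h\,ds\le C\varepsilon^{2/3}$.*

*(ii) Every complete flight contains an instant at which $\max_s|h-Z-s|\le C\varepsilon^{2/3}$.*

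*(iii) The integral $\int|b-b_*|\,d\tau$ is at most $C\varepsilon^{2/3}$ over a contact and at most $C\varepsilon^{1/3}$ over a flight.*

Let $h_A$ and $h_H$ be the arithmetic and harmonic means of $h$ over the contact disc. One always has $h_H\le h_A$. Part (i) therefore gives, whenever $Z\le-\kappa$,

$$
c\,\varepsilon^{2/3}\le h_H\le h_A\le C\,\varepsilon^{2/3}. \tag{4}
$$

In physical units both means are of order $R\,\mathrm{Ca}^{2/3}$, with the same constants at every bounce. Progressive drainage is thus excluded. Part (ii) says that each flight erases the deformation left by earlier contacts.

Suppose first that the film breaks at a fixed thickness $h_c$.

**Corollary 1.** *(a) If $h_c\ge C\varepsilon^{2/3}$, the droplet coalesces in its first contact.*

*(b) The set where $h\le h_c$ has measure at most $Ch_c\varepsilon^{-2/3}$ at all times.*

*(c) Let $0<\theta<1$. In every contact, $h\ge c\,\theta\varepsilon^{5/3}$ on $\kappa\le s\le1$, except for a set of slow times of measure at most $\theta$.*

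Parts (a) and (b) follow directly from (4) and (i). Part (c) is proved in Sect. V. In physical units, (a) says that survival requires $V\ge c\,(\gamma/\eta_a)(h_c/R)^{3/2}$, even though the trajectory takes off.

Suppose next, as proposed in [2], that rupture is random. Let it occur at a rate $k(h)$ per unit of $s$ and $\tau$, with $k$ nonincreasing. The probability of surviving $N$ bounces, each consisting of a flight and a contact, is

$$
P_N=\exp\Big(-\iint k(h)\,ds\,d\tau\Big).
$$

**Corollary 2.** *If the $N$ bounces are completed before $T$, then*

$$
\exp\!\big(-CK\varepsilon^{-2/3}N\big)\le P_N\le\exp\!\big(-c\,k(C\varepsilon^{2/3})\,N\big),\qquad K=\sup_{h>0}h\,k(h).
$$

*If $k=k_0h^{-q}$ with $0<q\le1$, then $-\ln P_N$ lies between two constant multiples of $k_0\varepsilon^{-2q/3}N$.*

*Proof.* By (i), $\int k(h)\,ds\le K\int ds/h\le CK\varepsilon^{-2/3}$, and a bounce lasts at most $2/\kappa$. For the power law, use instead $\int h^{-q}ds\le(\int ds/h)^q$. Conversely, each contact spends a slow time at least $\kappa$ with $b_*\ge c$. During that time, $h\le2h_A\le C\varepsilon^{2/3}$ on at least half of the contact disc. ∎

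The risk per bounce thus stays between two bounds that do not depend on the age of the droplet. For an activated rate $k=k_0e^{-h/h_a}$, the mean number of bounces survived is at most $Ck_0^{-1}\exp(C\varepsilon^{2/3}/h_a)$.

## IV. Shape of the air film

### Two balances

We introduce the excess energy, the entropy and the dissipation:

$$
\mathcal E=\frac12\int\frac{y^2-y_*^2}{s}\,ds,\qquad S=\int\Big(\frac1h+\frac h{H^2}\Big)ds,\qquad D=\int sh^3y''^2\,ds .
$$

Since $(y-y_*)/s=-(h-h_*)'$ and $h=h_*$ at $s=1$, an integration by parts gives

$$
\mathcal E=\frac12\int\frac{(y-y_*)^2}{s}\,ds+\int_0^{b_*}h\,ds. \tag{5}
$$

So $\mathcal E$ bounds the volume of trapped air, while $S$ detects thin regions.

From $\dot y/s=-\dot h'$ and two integrations by parts, the time derivative of $\frac12\int y^2/s$ is $-b\dot Z-D$. By (3), that of $\frac12\int y_*^2/s$ is $-b_*\dot Z$. Next, the factor $H^{-2}-h^{-2}$ vanishes at $s=1$, so

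$$
\int(H^{-2}-h^{-2})\,\dot h\,ds=-2\int(s-y)\,y''\,ds=2\int(1-y')\,y'\,ds .
$$

With $\Sigma=b-\int y'^2ds$, we obtain

$$
\dot{\mathcal E}=-D-\dot Z\,(b-b_*),\qquad \dot S=2\Sigma-2\dot ZH^{-3}\int h\,ds. \tag{6}
$$

Let $B=\min(\max(b,0),1)$, let $\chi$ be the indicator of $(0,B)$, and put

$$
X=\int(y'-\chi)^2ds .
$$

Then $|y|\le1+X^{1/2}$ and $\int y'^2\le2X+2B$. Since $\int h=H-\frac12+\int y$, the last term in (6) is at most $C\varepsilon(1+X)$.

It remains to control the two sources $b-b_*$ and $\Sigma$. We compare $h$ with the pressure-free profile $h_o=Z+s+b\ln(1/s)$. Integrating inward from $s=1$ gives

$$
y(s)-b=\int_s^1(v-s)\,y''(v)\,dv,\qquad h(s)-h_o(s)=\int_s^1G(v,s)\,y''(v)\,dv .
$$

By the Cauchy–Schwarz inequality,

$$
|y(s)-b|^2\le D\int_s^1\frac{(v-s)^2}{vh^3}\,dv,\qquad |h(s)-h_o(s)|^2\le D\int_s^1\frac{G(v,s)^2}{vh^3}\,dv. \tag{7}
$$

### An excess force requires dissipation

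**Lemma 1.** *If $B>b_*$, then $D\ge cB^{1/2}(B-b_*)^{5/2}$.*

*Proof.* By (3) and $b_*\le b_m$,

$$
h_o(s)\ge G(B,s)+\int_{b_*}^B\ln(1/v)\,dv\ge B\,\big[g(s/B)+\zeta\big],
$$

where $g(x)=x-1-\ln x$ and $\zeta=c(B-b_*)/B\le1$.

As $s\to0$, $h_o$ diverges while $h$ stays bounded. Hence there is a largest point $s_0=Bx$ at which $h=h_o/2$, and $h\ge h_o/2$ to its right. The second inequality of (7) at $s_0$, with $v=Bu$, gives

$$
B^3\le CD\int_x^\infty\Big(\frac{G(u,x)}{\zeta+g(x)}\Big)^2\frac{du}{u\,(\zeta+g(u))^3}. \tag{8}
$$

We use the identity $G(u,x)=u\,g(x)+G(u,1)-(u-1)(x-1)$. For $x\le u$, the last term is positive only if $x<1<u$. It is then at most $(1+u)g(x)+(u-1)^2/(1+u)$, because $g(x)\ge(1-x)^2/2$. Also $G(u,1)\le C(u-1)^2(1+u)^{-3/4}$. Therefore

$$
\frac{G(u,x)}{\zeta+g(x)}\le C\Big[1+u+\frac{(u-1)^2}{\zeta\,(1+u)^{3/4}}\Big].
$$

On $[1/2,2]$, $g(u)$ is comparable to $(u-1)^2$, and the contribution to the integral in (8) is at most $C\zeta^{-5/2}$. For $u<1/2$ and $u>2$, $g$ is comparable to $\ln(1/u)$ and to $u$ respectively, and the contributions are at most $C\zeta^{-2}$. Hence $D\ge cB^3\zeta^{5/2}$. ∎

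In particular, there is $c_0>0$ such that $D\le c_0$ implies $b<1$.

### One length controls both sources

The next lemma assigns to any positive profile a length $\ell$, which plays the role of the width of the rim of the contact.

**Lemma 2.** *If $0<D\le c_0$, there is $\ell>0$ such that, with $\rho=b_*+\ell$,*

$$
\text{(a)}\ \ \ell^5\le C\rho^2D\ln(e+X/\ell),\qquad \text{(b)}\ \ |b-b_*|\le C\ell^2/\rho,\qquad \text{(c)}\ \ \Sigma\le3\ell-X/2 .
$$

*In flight, moreover,* (d) $\mathcal E\le C\ell X+C\ell^2\ln(e+1/\ell)$.

*Proof. Step 1: locating the rim.* Let $s_1$ be the smallest point of $[B,1]$ such that $|y(s)-b|\le(s-b)/2$ on $[s_1,1]$. Put $\lambda=s_1-b\ge0$. Then $|y(s_1)-b|=\lambda/2$. If $b<0$, the condition fails at $s=0$, so $\lambda>|b|$.

On $[s_1,1]$ we have $sh'=s-y\ge(s-b)/2$. With $u=s-s_1$ and $m=h(s_1)$, it follows that

$$
h(s)\ge m+\frac{u(u+\lambda)}{4s}. \tag{9}
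$$

Suppose $\lambda>0$, and put $\rho_1=|b|+\lambda\ge s_1$. We apply the first inequality of (7) at $s_1$. For $u\ge\lambda$ the integrand is at most $64s^2/u^4$, which contributes at most $C\rho_1^2/\lambda^3$. For $u\le\lambda$ we have $s\le2\rho_1$, and the integrand is at most

$$
\frac{32\rho_1}{\lambda^2}\,\frac1{m+u\lambda/(8\rho_1)} .
$$

Integration gives

$$
\lambda^5\le C\rho_1^2D\,\ln\!\Big(e+\frac{\lambda^2}{\rho_1m}\Big). \tag{10}
$$

*Step 2: the rim cannot be too thin.* The function $w=sh'=s-y$ satisfies

$$
|w(s)-w(\tilde s)|\le|s-\tilde s|+(X|s-\tilde s|)^{1/2}. \tag{11}
$$

Since $w(s_1)\ge\lambda/2$, we have $w\ge\lambda/4$ within a distance $\delta=\min\big(\lambda/8,\ \lambda^2/(64X)\big)$ of $s_1$. As $w(0)=0$, this forces $s_1>\delta$. Positivity of $h(s_1-\delta)$ then gives $m\ge\delta\lambda/(4\rho_1)$. Thus $\lambda^2/(\rho_1m)\le32+256X/\lambda$, and (10) becomes

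$$
\lambda^5\le C\rho_1^2D\ln(e+X/\lambda). \tag{12}
$$

*Step 3: choice of $\ell$.* Let $\xi>0$ solve $\xi^5=(b_*+\xi)^2D$, and set $\ell=\max(\lambda,\xi)$. Since $\xi^5/(b_*+\xi)^2$ increases with $\xi$,

$$
D\le\ell^5/\rho^2. \tag{13}
$$

If $b>b_*$, Lemma 1 gives $b^{1/2}(b-b_*)^{5/2}\le C\ell^5/\rho^2$. When $\ell\le b_*$, we use $b\ge\rho/2$. When $\ell>b_*$, we use $b\ge b-b_*$ and $\rho\le2\ell$. Both cases give (b).

It follows that $\rho_1\le C\rho$, whatever the sign of $b-b_*$. Then (a) follows from (12) if $\ell=\lambda$, and from the definition of $\xi$ otherwise. We also record that, by (9),

$$
h(v)\ge\frac{(v-b)^2}{8v}\qquad\text{for } v\ge b+2\ell. \tag{14}
$$

*Step 4: proof of (b) for $b<b_*$.* Here $b_*-b\le\rho$. This suffices when $\ell\ge\min\big(b_*,(1-b_m)/4\big)$, because then $\rho\le C\ell$.

Otherwise take $s_2=b_*+2\ell\le(1+b_m)/2$, and apply the second inequality of (7) at $s_2$, using (14).

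* For $v\le2s_2$ we have $G(v,s_2)\le(v-s_2)^2/s_2$, so the integrand is at most $C/(v-b)^2$.
* For $v\ge2s_2$ we have $G(v,s_2)\le v\ln(v/s_2)$ and $h\ge v/32$, so it is at most $C\ln^2(v/s_2)/v^2$.

The integral is therefore at most $C/\ell$, and (13) gives $|h-h_o|(s_2)\le C\ell^2/\rho$. On the other hand,

$$
h_o(s_2)=G(b_*,s_2)-(b_*-b)\ln(1/s_2),\qquad G(b_*,s_2)\le2\ell^2/b_*\le4\ell^2/\rho .
$$

Since $h(s_2)>0$ and $\ln(1/s_2)\ge c$, (b) follows.

*Step 5: proof of (c).* If $b\le0$, then $\Sigma=b-X\le-X$. If $b>0$, expanding the square in $X$ gives $\Sigma=2(b-y(b))-X$. Moreover,

$$
b-y(b)\le|b-y(s_1)|+|y(s_1)-y(b)|\le\lambda/2+(\lambda X)^{1/2}.
$$

Hence $\Sigma\le3\lambda-X/2$.

*Step 6: proof of (d).* In flight $\rho=\ell$, $|b|\le C\ell$ and $D\le\ell^3$. Put $s_3=2|b|+2\ell$. For $s\le s_3$ we use $y^2\le s\int y'^2\le Cs(X+\ell)$. For $s\ge s_3$, (14) gives $h\ge s/32$, so (7) gives $|y-b|^2\le CD/s\le C\ell^2$. Integrating $y^2/s$ over the two ranges proves (d). ∎

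## V. Trajectories and renewal of the film

### Combining the balances

For $\varepsilon^{4/3}\le\mu\le\varepsilon$, put $\Phi_\mu=\mathcal E+\mu S\ge0$.

**Lemma 3.** *For small $\varepsilon$,*

$$
\dot\Phi_\mu+\tfrac14(D+\mu X)+\varepsilon|b-b_*|\le
\begin{cases}
C\varepsilon^{5/3}\,b_*^{-1/2}&\text{in contact, for }\mu=\varepsilon^{4/3},\\[2pt]
C\varepsilon^{5/3}\,\mu^{-1/6}&\text{in flight.}
\end{cases} \tag{15}
$$

*Proof.* By (6), the left side is at most

$$
J=-\tfrac34D+2\varepsilon|b-b_*|+2\mu\Sigma+\tfrac14\mu X+C\mu\varepsilon(1+X).
$$

If $D=0$, then $y=0$ and $Z>0$, so $J\le C\mu\varepsilon$.

If $D>c_0$, we use the crude bounds $|b|\le1+X^{1/2}$ and $\int y'^2=X+2y(B)-B\ge X-2X^{1/2}-3$. They give $\Sigma\le C-X/2$ and $2\varepsilon|b-b_*|\le\mu X/4+C\varepsilon^{2/3}$. Hence $J\le0$ for small $\varepsilon$.

In the remaining case, Lemma 2(b) and (c) give

$$
J\le-\tfrac12(D+\mu X)+C\varepsilon\ell^2/\rho+6\mu\ell+C\mu\varepsilon .
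$$

Put $M=1+X/\ell$. Lemma 2(a) implies $D\ge c\,\ell^5\rho^{-2}M^{-1/3}$, while $\mu(X+\ell)=\mu\ell M$. The geometric mean with weights $3/4$ and $1/4$ eliminates $M$:

$$
D+\mu(X+\ell)\ge cQ,\qquad Q=\mu^{1/4}\ell^4\rho^{-3/2}.
$$

Thus $J\le-cQ+C\varepsilon\ell^2/\rho+C\mu\ell+C\mu\varepsilon$.

In contact, Young's inequality gives, for any fixed $\beta>0$,

$$
\varepsilon\ell^2/\rho=\varepsilon\mu^{-1/8}\rho^{-1/4}Q^{1/2}\le\beta Q+C_\beta\,\varepsilon^2\mu^{-1/4}b_*^{-1/2},\qquad \mu\ell\le\beta Q+C_\beta\,\mu^{5/4}.
$$

The second bound uses $Q\ge c\mu^{1/4}\min(\ell^4,\ell)$. For $\mu=\varepsilon^{4/3}$, both $\varepsilon^2\mu^{-1/4}$ and $\mu^{5/4}$ equal $\varepsilon^{5/3}$.

In flight, $Q=\mu^{1/4}\ell^{5/2}$. Both sources are at most $C\varepsilon\ell$, and $\varepsilon\ell\le\beta Q+C_\beta\,\varepsilon^{5/3}\mu^{-1/6}$. Taking $\beta$ small completes the proof. ∎

### Proof of the theorem

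Call the film *fresh* at time $t_0$ if $Z(t_0)\ge\kappa$ and $\Phi_\varepsilon(t_0)\le\varepsilon^{1/2}$. For small $\varepsilon$ the initial state is fresh. We follow a fresh film through one bounce.

*Descent.* Let $t_1$ be the next landing, so that $\kappa/\varepsilon\le t_1-t_0\le1/(\kappa\varepsilon)$. Integrating (15) with $\mu=\varepsilon$ gives

$$
S\le C\varepsilon^{-1/2}\ \text{ on }[t_0,t_1],\qquad\int_{t_0}^{t_1}(D+\varepsilon X)\,dt\le C\varepsilon^{1/2}.
$$

*Landing.* The interval $[t_1-\varepsilon^{-7/9},t_1]$ therefore contains an instant $t'$ with $D\le C\varepsilon^{23/18}$ and $X\le C\varepsilon^{5/18}$. If $D=0$ there, then $\mathcal E(t')=0$.

Otherwise $\ell\le\varepsilon^{7/18}$ at $t'$. Indeed, a larger $\ell$ would satisfy $\ell^3\le C\varepsilon^{23/18}\ln(1/\varepsilon)$ by Lemma 2(a), a contradiction for small $\varepsilon$. Lemma 2(d) now gives $\mathcal E(t')\le C\varepsilon^{2/3}$.

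We switch to $\mu=\varepsilon^{4/3}$, for which $\Phi_\mu(t')\le C\varepsilon^{2/3}$. Until $t_1$, the source in (15) is $C\varepsilon^{13/9}$, and it acts for a time at most $\varepsilon^{-7/9}$. Hence $\Phi_\mu(t_1)\le C\varepsilon^{2/3}$.

*Contact.* Admissibility gives $\int b_*^{-1/2}dt\le1/(\kappa\varepsilon)$. By (15), at every time $t$ of the contact,

$$
\mathcal E+\varepsilon^{4/3}S+\int_{t_1}^t\big(D+\varepsilon^{4/3}X+\varepsilon|b-b_*|\big)\,dt\le C\varepsilon^{2/3}. \tag{16}
$$

Together with (5), this proves (i) and (iii) in the contact.

*Next flight.* At take-off, (16) gives $\Phi_\varepsilon\le C\varepsilon^{1/3}$. Returning to $\mu=\varepsilon$, we find throughout the flight

$$
\Phi_\varepsilon+\int\big(D+\varepsilon X+\varepsilon|b|\big)\,dt\le C\varepsilon^{1/3}.
$$

This proves (i) and (iii) in the flight.

The droplet spends a time at least $\kappa/\varepsilon$ above $Z=\kappa$. At one of these instants, $D\le C\varepsilon^{4/3}$ and $X\le C\varepsilon^{1/3}$. Lemma 1 gives $B\le CD^{1/3}$, so $\int y'^2\le C\varepsilon^{1/3}$. Now

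$$
|h-Z-s|=\Big|\int_s^1\frac{y}{v}\,dv\Big|\le2\Big(\int y'^2\Big)^{1/2}. \tag{17}
$$

For small $\varepsilon$ we conclude that $h\ge\kappa/2$, and hence $S\le C$.

This lower bound on $h$ improves the estimate. Since $y'(1)=0$, we have $y'(s)^2\le CD\ln(1/s)$, so $\int y'^2\le C\varepsilon^{4/3}$. With (17), this proves (ii). It also gives $\mathcal E\le\frac12\int y'^2\le C\varepsilon^{4/3}$, and therefore $\Phi_\varepsilon\le C\varepsilon\le\varepsilon^{1/2}$.

The film is fresh again. The definition of freshness contains no adjustable constant, so the argument repeats with the same constants at every bounce. ∎

*Proof of Corollary 1(c).* By (16), $X\le C\varepsilon^{1/3}/\theta$ outside a set of slow times of measure $\theta$. Let $m=h(s_0)$ with $s_0\ge\kappa$. We may assume $m<\kappa/2$.

Move to the left of $s_0$ if $h'(s_0)\ge0$, and to the right otherwise. At a distance $u\le\kappa/2$, (11) gives $h\le m+C(u^2+X^{1/2}u^{3/2})$. Thus $h\le2m$ over a length $c\min(m^{1/2},m^{2/3}X^{-1/3})$. This interval cannot reach $s=1$, where $h\ge\kappa$. Its contribution to $S$ yields

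$$
m\ge c\min\big(S^{-2},S^{-3}X^{-1}\big)\ge c\,\theta\varepsilon^{5/3}.\qquad∎
$$

### A freely bouncing droplet

The trajectory need not be prescribed. In the frame of a bath vibrated with reduced acceleration $\Gamma$, Newton's law takes the form

$$
\frac{d^2Z}{d\tau^2}=\alpha b-\alpha_g(1+\Gamma\sin\Omega\tau)-\nu(Z)\frac{dZ}{d\tau}. \tag{18}
$$

The smooth coefficient $\nu\ge0$ represents losses in the liquid. None of $\alpha$, $\alpha_g$, $\Omega$ and $\nu$ involves the viscosity of air. Replacing $b$ by $b_*(Z)$ gives a spring model of the type used in [4].

**Corollary 3.** *Suppose that this spring model has an asymptotically stable periodic solution $Z^0>-1$. Suppose that $Z^0$ changes sign, vanishes only at nonzero speed, and satisfies $|dZ^0/d\tau|<1$. For small $\varepsilon$, consider a solution of (2) and (18) that starts undeformed, near a point of $Z^0$ in flight. As long as $h>0$, it stays near $Z^0$ and obeys the theorem.*

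*Proof.* All trajectories in a small $C^1$ tube around $Z^0$ are admissible with one value of $\kappa$. By asymptotic stability, we can choose a small ball around the starting point of $Z^0$ in phase space, and an integer $n$, with the following property. Over $n$ periods, the spring model keeps this ball inside half of the tube and maps it into the ball of half the radius.

The proof of the theorem uses the solution only up to the current time. So (iii) holds until the trajectory first leaves the tube. Since $b_*(Z)$ is Lipschitz for $Z\ge-1+\kappa$, Gronwall's inequality shows that the two models differ by $O(\varepsilon^{1/3})$ over $n$ periods. For small $\varepsilon$, the true trajectory therefore remains in the tube and returns to the ball. The argument then repeats. ∎

## VI. Conclusions

We have shown that take-off renews the air film in the Reynolds–Young–Laplace model at small Ca. In every bounce, the arithmetic and harmonic mean thicknesses are both of order $R\,\mathrm{Ca}^{2/3}$. The absence of progressive drainage, observed in [2] for one oil and one droplet size, therefore holds for all admissible trajectories. The same estimates give a minimum speed for survival and, for random rupture, bounds on the risk per bounce that do not depend on age.

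The result has limits. The constants are not evaluated, so the comparison with experiment is one of order of magnitude. The theorem holds while the film is positive. It does not exclude a sudden touchdown at an isolated spot, and the pointwise bound of Corollary 1(c) is probably not sharp.

The model also omits gas rarefaction, van der Waals forces, and the inertia and viscous stress of the liquid within the contact region. We therefore do not derive the empirical decrease of the lifetime as $(\Gamma-1)^{-1.4}$ reported in [2], nor its link with the phase offset of the deformation. Within the present model, the phase of an admissible trajectory can change the mean thickness only by a bounded factor. This points to the thinnest part of the rim, to insufficient take-off, or to the omitted effects as the origin of those trends.
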